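# Learning to track the best arm at the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a bandit with $K$ arms whose mean rewards change over time. Regret is measured against the arm that is best in each slot. If $T$ slots split into $S$ stationary segments, every policy has worst-case regret at least of order $\sqrt{KST}$. The available upper bounds exceed this by a logarithmic factor, even when $S$ is known. We close this gap with a policy that knows neither $S$ nor $T$ and has regret at most a universal constant times $\sqrt{KST}$. The policy re-examines the arms at random times and on many time scales. It does so with a generalised likelihood ratio test that has an averaged numerator and a constant threshold.

We then apply the result to arms that drift. If the means have total variation $V$, also unknown, the same policy has regret of order $\sqrt{KT}+(KV)^{1/3}T^{2/3}$. This too is optimal up to a universal constant.

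## I. Introduction

Consider $K$ arms, each yielding a reward in $[0,1]$ when played. In each time slot the decision maker plays one arm and sees only its reward. The mean rewards change, and the times, number and sizes of the changes are unknown. The aim is to have small regret against an oracle that plays the currently best arm in every slot.

Suppose that the first $T$ slots consist of $S$ stationary segments. A decision maker who is told where the segments begin can restart an optimal stationary policy in each, and has worst-case regret of order $\sqrt{KST}$. Does it cost more than a constant factor not to be told? The best bounds known to us are of order $\sqrt{KST\log(eKT/S)}$ when $S$ is given [3], and $\sqrt{KST\log T}$ when it is not [7]. We show that the cost is only a constant factor, in both cases.

Our starting point is the work of Vaidhiyan and Sundaresan [1] on finding an odd Poisson process when the rates are unknown. They modified the generalised likelihood ratio (GLR) by averaging its numerator over an artificial prior, while keeping the maximum in its denominator. A constant threshold then controls the error at all sample sizes, and the statistic still adapts to the true alternative.

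Checking whether a neglected arm has risen above the others is a search for an odd arm with an unknown offset, and we use this statistic for the check. The constant threshold removes the usual union bound over time. The averaging ends a check early on an arm that is far from the best. As a result, the costs of checking on all time scales form a convergent series.

Two difficulties remain. First, there may be many changes that are harmful together, though none is significant by itself. We detect them by pooling the durations of the checks on each time scale. Second, constant thresholds produce false alarms. We show that a constant probability of false alarm in every stage is harmless when the stages grow geometrically.

### A. Prior Work

For stationary arms, Auer et al. [2] proved a lower bound of order $\sqrt{KT}$. Audibert and Bubeck [3] matched it, removing the logarithm from earlier upper bounds. Both papers also treat a comparator with $S$ segments, with $S$ known, and there the logarithm remains. Garivier and Moulines [4] analysed discounted and sliding-window index policies. Besson et al. [10] combined an index policy with GLR change detection, under a detectability assumption. These bounds also carry logarithmic factors.

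Besbes et al. [5] introduced the variation budget $V$ and proved a lower bound of order $(KV)^{1/3}T^{2/3}$. When $V$ is known, this order is attainable; see Wei and Srivastava [6].

The closest works are those that need no knowledge of the changes. Auer et al. [7] re-examined discarded arms at random times and obtained $O(\sqrt{KST\log T})$. Chen et al. [8] and Wei and Luo [9] obtained the optimal rates in $S$ and $V$ simultaneously, up to polylogarithmic factors. From [7]–[9] we take random checks on several time scales, stages of geometrically growing length, and restarts. From [9] we also take the use of two alarms, one for rewards that are too high and one for rewards that are too low. Suk and Kpotufe [11] and Abbasi-Yadkori et al. [12] count only changes that affect the best arm. Their measures are finer than ours and their bounds contain logarithms, so neither result implies the other.

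Averaged likelihood ratios as a means of time-uniform testing were developed by Robbins [13]. Pooling individually insignificant events is the principle behind higher criticism [15].

### B. Our Contribution

- We determine the minimax regret with $S$ segments up to a universal constant. To our knowledge this was open even for known $S$.
- In contrast to [2]–[6], the policy is not tuned to $S$, $V$ or $T$. Its only input is $K$.
- In contrast to [7]–[9], it loses no logarithmic factor. Adapting to an unknown amount of change therefore costs only a constant factor.
- In contrast to [10], we assume nothing about the sizes or the spacing of the changes.

### C. Organisation

Section II describes the model. Section III gives the lower bound. Section IV describes the policy and shows that it meets the lower bound. Section V applies the result to switching and drifting arms, and Section VI concludes. The longer proofs are in Appendices A and B.

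## II. Model

Let $K\ge2$. An *environment* assigns to each slot $t\ge1$ and arm $i$ a distribution $\nu_t(i)$ on $[0,1]$, with mean $\mu_t(i)$. It is fixed before play begins. A policy chooses the arm $A_t$ using past observations and its own randomisation. Given the past and $A_t$, the reward $X_t$ has distribution $\nu_t(A_t)$. With $\mu_t^*=\max_i\mu_t(i)$, the regret is
$$R_T=E\sum_{t=1}^T(\mu_t^*-X_t).$$

The number of segments and the total variation are
$$S_T=1+\#\{t<T:\mu_{t+1}\ne\mu_t\},\qquad V_T=\sum_{t<T}\max_i|\mu_{t+1}(i)-\mu_t(i)|.$$
As in the analyses of [8], [9], one quantity handles both. Call an interval $I$ of slots *calm* if
$$|\mu_s(i)-\mu_t(i)|\le\sqrt{K/|I|}\quad\text{for all }s,t\in I\text{ and all }i.$$
A subinterval of a calm interval is calm. Let $L_T$ be the least number of calm intervals that partition $\{1,\dots,T\}$. Clearly $L_T\le S_T$.

Besides standard probability inequalities, we use one published result. The policy Tsallis-INF with importance-weighted estimates [14, Theorem 1] needs only $K$ as input. In every environment, for every $m$ and every arm $i$, it satisfies
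$$E\sum_{t=1}^m\big(\mu_t(i)-\mu_t(A_t)\big)\le4\sqrt{Km}+1.\tag{1}$$

Logarithms are natural unless a base is shown, and $x^+=\max\{x,0\}$.

## III. The Converse - Lower Bound

The following bound is known [2], [5]. We include a proof in the form that we need.

**Proposition 1.** *Let $L\ge1$ be an integer and let $T\ge KL$. For every policy there is an environment with $S_T\le L$ and $V_T\le\frac14(L-1)\sqrt{KL/T}$ in which $R_T\ge\sqrt{KLT}/46$.*

*Proof.* Let $n=\lfloor T/L\rfloor$, so that $n\ge K$ and $n\ge T/(2L)$. Let $\epsilon=\frac18\sqrt{K/n}$. In each of $L$ consecutive intervals of length $n$, choose an arm uniformly and independently. Give it Bernoulli rewards of mean $\frac12+\epsilon$, and give the others Bernoulli rewards of mean $\frac12$. Leftover slots continue the last interval. The constraints on $S_T$ and $V_T$ hold.

Fix an interval and condition on the past. Let $N_i$ count the plays of arm $i$ in the interval. Write $E_i$ for expectation when $i$ is chosen, and $E_0$ when all means are $\frac12$. The relative entropy per play of arm $i$ is $-\frac12\log(1-4\epsilon^2)\le4\epsilon^2$. The chain rule and Pinsker's inequality give $E_iN_i\le E_0N_i+n\epsilon\sqrt{2E_0N_i}$. By concavity,
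$$\frac1K\sum_iE_iN_i\le\frac nK+n\epsilon\sqrt{2n/K}\le\frac{3n}4.$$
Each interval thus contributes at least $n\epsilon/4=\sqrt{Kn}/32$ to the average regret. Summing over the intervals gives the bound on average, and hence for some environment. ∎

The bound tells us what a policy can afford. Over $n$ slots it may spend order $\sqrt{Kn}$ on checks, on all time scales together. If those slots contain $\ell$ calm intervals, it must react before it has lost order $\sqrt{Kn\ell}$.

## IV. Achievability - Probing with a Modified GLR

We first describe a test for a single arm. Fix $a\in\mathbb R$ and $\epsilon\in(0,1]$. For observations $Y_1,\dots,Y_k$, use the working likelihood $f(Y^k\mid\theta)=\prod_{s\le k}e^{-2(Y_s-\theta)^2}$. Following [1], define the modified GLR
$$Z_k=\log\frac{\sum_{r\ge0}2^{-r-1}f(Y^k\mid a-2^r\epsilon)}{\sup_{\theta\ge a}f(Y^k\mid\theta)}.$$
The test $\mathsf T(a,\epsilon)$ takes observations until $Z_k\ge\log64$, and then *rejects* the arm. Let $N$ be the number of observations taken.

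**Proposition 2.** *Let the observations lie in $[0,1]$. Their supply may be cut off at a stopping time.*

*(a) If every observation has conditional mean at least $a$, the test rejects with probability at most $1/64$.*

*(b) If every observation has conditional mean at most $a-d$, where $\epsilon\le d\le2$, then*
$$EN\le22\,\epsilon^{-1/2}d^{-3/2}\qquad\text{and}\qquad\big(E(\epsilon^2N)^4\big)^{1/4}\le32.$$

*Proof.* Let $U_k=\sum_{s\le k}(a-Y_s)$ and $\eta_r=2^r\epsilon$. The numerator of the statistic, divided by $f(Y^k\mid a)$, is
$$\Lambda_k=\sum_{r\ge0}2^{-r-1}\exp\big(4\eta_rU_k-2\eta_r^2k\big).\tag{2}$$
If $U_k\ge0$, the supremum is attained at $a$ and $e^{Z_k}=\Lambda_k$. If $U_k<0$, then $e^{Z_k}\le\Lambda_k<1$. So the test rejects exactly when $\Lambda_k\ge64$.

Under the assumption in (a), Hoeffding's lemma makes each term of (2) a nonnegative supermartingale. Since $\Lambda_0=1$, Ville's inequality proves (a). For (b), see Appendix A. ∎

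Both features of the statistic are needed. With a maximised numerator, (a) fails by the law of the iterated logarithm. With the single alternative $a-\epsilon$, the test takes order $1/(\epsilon d)$ observations, and the sum (7) below would grow with the number of scales.

We now describe the policy. Time is divided into *epochs*, and each epoch into *phases* $p=0,1,\dots$. Phase $p$ has resolution and planned length
$$\delta=\delta_p=4^{-p},\qquad n=n_p=K16^p,\qquad\text{so that }n\delta=\sqrt{Kn}\text{ and }n\delta^2=K.$$
It also has a *level* $b\in[0,1]$, which is an optimistic estimate of the best mean. For each *scale* $j=0,\dots,p$, put
$$\epsilon_j=4^j\delta,\qquad m_j=n16^{-j}=K/\epsilon_j^2.$$
The planned slots are divided into $16^j$ consecutive *blocks* of scale $j$, each of length $m_j$. The *window* of such a block consists of the block and the next $2^{j+1}-1$ blocks of that scale, truncated at the end of the phase. Fix $c=2^{-28}$.

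> **Policy $\pi_M$.** Begin each epoch with $p=0$ and $b=1$. In each phase:
>
> - When a block of scale $j$ begins, *mark* it with probability $c4^{-j}$, independently of everything else. Attach a new *probe* to each marked block.
> - If a slot lies in the windows of marked blocks, *allot* it to the probe of the block that began last. Break ties in favour of the larger scale.
> - A probe of scale $j$ uses its allotted slots to run $\mathsf T(b+\epsilon_j,\epsilon_j)$ on arm 1. After a rejection it starts the test afresh on arm 2, and so on. It *finishes* when arm $K$ is rejected. It uses only its own observations.
> - Slots that are not allotted, or are allotted to a finished probe, go to the *learner*. This is a copy of Tsallis-INF started afresh in each phase, which sees only its own slots.
> - After each slot compute the scores $Q_j=\sum(D/m_j)^2$. The sum is over all probes of scale $j$ started in this phase, and $D$ is the number of plays the probe has made so far. Raise an *alarm* if
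> $$Q_j\ge4^j\text{ for some }j,\qquad\text{or}\qquad\sum_{s\text{ in this phase}}(b-X_s)>1000\,n\delta.\tag{3}$$
> An alarm ends the epoch.
> - If $n$ slots pass without an alarm, begin phase $p+1$ with level $b'=\min\{1,\hat\mu+200\delta\}$. Here $\hat\mu$ is the learner's average reward, taken to be 1 if it had no slots.

In phase 0, neither condition in (3) can hold before the $K$th slot. So every completed epoch has at least $K$ slots.

In the analysis we also use the *non-stopping phase*, which ignores alarms and runs for all $n$ slots. It agrees with the actual phase up to the first alarm. All statements about a phase are conditional on the history at its start, so that its starting time and level are fixed.

We first show that a phase with little change usually passes, and hands on a good level.

**Proposition 3.** *Suppose there are numbers $\bar\mu(i)\in[0,1]$ with $\bar\mu(i)-\delta\le\mu_t(i)\le\bar\mu(i)$ for all arms and all planned slots. Let $\bar\mu=\max_i\bar\mu(i)$, and call a level* accurate for phase $q$ *if it lies in $[\bar\mu,\bar\mu+832\delta_q]$. In the non-stopping phase $p$:*

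*(a) whatever $b$ is, $b'$ is accurate for phase $p+1$ with probability at least $7/8$;*

*(b) if $b$ is accurate for phase $p$, an alarm occurs with probability at most $1/4$.*

*Proof.* See Appendix B-A. ∎

Next, the probes notice when the best mean stays above the level, however the excess is spread over time.

**Proposition 4.** *Let $J$ be an interval of planned slots that is a disjoint union of at most $\ell$ calm intervals. Suppose that*
$$\sum_{t\in J}(\mu_t^*-b)^+\ge\frac{800}{c}\sqrt{Kn\ell}.$$
*In the non-stopping phase, given any history before $J$, with probability at least $1/2$ we have $Q_j\ge4^j$ for some $j$ at the end of $J$.*

*Proof.* See Appendix B-B. ∎

This yields a regret bound for one phase in an arbitrary environment. Fix a partition of $\{1,\dots,T\}$ into $L_T$ calm intervals, called *pieces*.

**Proposition 5.** *Let $\mathcal P$ be the set of slots up to $T$ that a phase actually occupies, and let $\ell$ be the number of pieces that $\mathcal P$ meets. With $C_1=12000/c$,*
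$$E\sum_{t\in\mathcal P}(\mu_t^*-X_t)\le C_1\,E\sqrt{Kn\ell}.$$

*Proof.* See Appendix B-C. ∎

It remains to pay for false alarms. Let $p_e$ be the last phase that epoch $e$ enters.

**Proposition 6.** *For a calm interval $I$, summing over the epochs that start in $I$ and end with an alarm in $I$,*
$$E\sum_e\sqrt{Kn_{p_e}}\le256\sqrt{K|I|}.$$

*Proof.* See Appendix B-D. ∎

We can now combine the lower and upper bounds.

**Theorem 7.** *Let $C=352\,C_1$. For every $K\ge2$, every environment and every $T$, the policy $\pi_M$ satisfies*
$$R_T\le C\sqrt{KL_TT}.$$
*Consequently, for integers $1\le L\le T/K$, the minimax regret over environments with $L_T\le L$ lies between $\sqrt{KLT}/46$ and $C\sqrt{KLT}$.*

*Proof.* If $T<K$, then $R_T\le T\le\sqrt{KT}$. So let $T\ge K$, write $L=L_T$, and cut off the last epoch at $T$. Let epoch $e$ have $t_e$ slots and meet $\ell_e$ pieces. Sum Proposition 5 over the phases. Since $\sqrt{n_p}$ grows by a factor of 4 from phase to phase,
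$$R_T\le\tfrac43C_1\,E\sum_e\sqrt{Kn_{p_e}\ell_e}.\tag{4}$$

Consider first the epochs that lie in one piece and end with an alarm. By Proposition 6 and the Cauchy-Schwarz inequality, they contribute at most $256\sum_I\sqrt{K|I|}\le256\sqrt{KLT}$ to the expectation in (4).

Every other epoch contains the last slot of some piece. If it contains $k\ge1$ such slots, then $\ell_e\le k+1\le2k$. So $\sum\ell_e\le2L$ over these epochs.

An epoch with $p_e\ge1$ has completed phase $p_e-1$, and a completed epoch has at least $K$ slots. Hence $n_{p_e}\le16t_e$, except possibly for the last epoch, where $n_{p_e}\le16\max\{t_e,K\}$. So $\sum n_{p_e}\le32T$. By the Cauchy-Schwarz inequality, these epochs contribute at most $8\sqrt{KLT}$.

Adding the two contributions gives the upper bound. The lower bound is Proposition 1, since $L_T\le S_T$. ∎

## V. Application to Switching and Drifting Arms

We now express Theorem 7 in terms of the usual measures of change.

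**Proposition 8.** $L_T\le\min\{S_T,\ 1+(2V_T^2T/K)^{1/3},\ \lceil T/K\rceil\}$.

*Proof.* Stationary intervals are calm, and so are intervals with at most $K$ slots. This gives the first and third bounds.

For the second, partition from left to right, making each calm interval as long as possible. Let $I$ be any of these intervals but the last. Let $v_I$ be the variation over $I$ together with the next slot. That longer interval is not calm, so $v_I>\sqrt{K/(2|I|)}$. Equivalently, $1<(2/K)^{1/3}v_I^{2/3}|I|^{1/3}$. Sum over $I$ and apply Hölder's inequality, using $\sum v_I\le V_T$ and $\sum|I|\le T$. ∎

**Theorem 9.** *Let $T\ge K$, $S\ge1$ and $V\ge0$, and put*
$$L^*=\min\{S,\ 1+(V^2T/K)^{1/3},\ T/K\}.$$
*Over the environments with $S_T\le S$ and $V_T\le V$, every policy has worst-case regret at least $\sqrt{KL^*T}/66$, and $\pi_M$ has regret at most $C\sqrt{2KL^*T}$. The minimax regret is therefore within universal constant factors of*
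$$\min\big\{\sqrt{KST},\ \sqrt{KT}+(KV)^{1/3}T^{2/3},\ T\big\}.$$

*Proof.* Proposition 8 gives $L_T\le2L^*$, so Theorem 7 gives the upper bound.

For the lower bound, apply Proposition 1 with $L=\lfloor L^*\rfloor\ge L^*/2$. We need only check the variation. It is zero if $L=1$. Otherwise put $w=(V^2T/K)^{1/3}$. Then $L-1\le w$ and $L\le2w$, so the variation is at most $\frac14w\sqrt{2wK/T}\le V$. ∎

Table I compares this with earlier guarantees.

**Table I. Regret bounds, up to constant factors.**

| Policy | Tuned to | Regret |
|---|---|---|
| Exp3.S [2] | $S$ | $\sqrt{KST\log(KT)}$ |
| Tracking version of INF [3] | $S$ | $\sqrt{KST\log(eKT/S)}$ |
| Index policies of [6] | $V$ | $\sqrt{KT}+(KV)^{1/3}T^{2/3}$ |
| AdSwitch [7] | neither | $\sqrt{KST\log T}$ |
| Policies of [8], [9] | neither | $\sqrt{KL^*T}$ times a polylogarithmic factor |
| $\pi_M$ (this paper) | neither | $\sqrt{KL^*T}$ |

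## VI. Conclusion

We determined the minimax regret for bandits with changing means up to a universal constant. One policy attains it for all numbers of segments, variation budgets and horizons. The main tool was a GLR with an averaged numerator, which allowed checks on every time scale at a constant confidence level.

The result concerns the order of the regret. We chose the constants to make the proofs easy to verify, and $C$ is about $10^{15}$, so we do not propose $\pi_M$ as a practical policy. The environment is fixed in advance, and the bound is in expectation. Whether the logarithms can also be removed for the finer measures of change in [11], [12] remains open.

## Appendix A: Proof of Proposition 2(b)

If the supply is cut off, continue it with zeros. This can only increase $N$.

Let $r=\lfloor\log_2(d/\epsilon)\rfloor$, so that $d/2<\eta_r\le d$, and let $h=(r+7)\log2$. If $N>k$, the $r$th term of (2) is less than 64. Hence
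$$U_k<\frac h{4\eta_r}+\frac{\eta_rk}2\le\frac h{2d}+\frac{dk}2.$$
For $k\ge2h/d^2$ the right side is at most $3dk/4$. The increments of $U_k$ have conditional mean at least $d$ and range of length 1. The Azuma-Hoeffding inequality gives
$$P(N>k)\le e^{-d^2k/8}\qquad\text{for }k\ge2h/d^2.\tag{5}$$
Summing over $k$ and using $d\le2$,
$$EN\le\frac{2h}{d^2}+1+\frac8{d^2}\le\frac{2\log(d/\epsilon)+22}{d^2}\le\frac{22\sqrt{d/\epsilon}}{d^2}.$$

The assumption also holds with $\epsilon$ in place of $d$, and then $2h<10$. For $y\ge11$, take $k=\lfloor y/\epsilon^2\rfloor\ge(y-1)/\epsilon^2$ in (5). This gives $P(\epsilon^2N>y)\le e^{-(y-1)/8}$. So $\epsilon^2N$ is stochastically dominated by 11 plus an exponential variable of mean 8. Its $L^4$ norm is at most $11+8\cdot24^{1/4}<32$. ∎

## Appendix B: Properties of the Policy

Two facts are used repeatedly. First, the allotment depends only on the marks. Given the marks, the probes work on fixed disjoint sets of slots, and are therefore independent.

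Second, a slot lies in the windows of at most $2^{j+1}$ blocks of scale $j$. The probability that it lies in the window of a marked block is thus at most
$$\sum_{j\ge0}2^{j+1}c4^{-j}=4c.\tag{6}$$
The same bound holds if we count only some of the blocks and condition on the marks of the others.

### A. Proof of Proposition 3

**Part (a).** Let $\mathcal M$ be the set of the learner's slots, and let $M=|\mathcal M|$. The probes do not use the learner's observations. We may therefore generate the marks and all probe observations first. This fixes $\mathcal M$, and the learner then faces a fixed environment.

Let $\Gamma=\sum_{t\in\mathcal M}(\bar\mu-\mu_t(A_t))$, which is nonnegative. Apply (1) to an arm with $\bar\mu(i)=\bar\mu$. This gives
$$E\Gamma\le\delta\,EM+5n\delta\le6n\delta.$$
Let $\xi=\sum_{t\in\mathcal M}(\mu_t(A_t)-X_t)$, so that $E\xi^2\le n/4$. By (6), Markov's inequality and Chebyshev's inequality,
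$$P(M<n/2)\le8c,\qquad P(\Gamma>96n\delta)\le\tfrac1{16},\qquad P(|\xi|>4\sqrt n)\le\tfrac1{64}.$$
These probabilities sum to less than $1/8$. Outside the three events, since $\sqrt n\le n\delta$,
$$\bar\mu-\hat\mu=\frac{\Gamma+\xi}M\in[-8\delta,200\delta].$$
Then $\bar\mu\le b'\le\bar\mu+208\delta=\bar\mu+832\delta_{p+1}$.

**Part (b).** Put $\Delta_i=\bar\mu-\bar\mu(i)$. Since $b\ge\bar\mu$, Proposition 2(b) applies with $d=\epsilon_j+\Delta_i$ whenever a probe of scale $j$ tests arm $i$.

We begin with the first condition in (3). Scores do not decrease, so it suffices to consider their final values. Suppose a probe of scale $j$ plays arm $i$ a total of $N_i$ times. Then $D/m_j=\frac1K\sum_i\epsilon_j^2N_i$. By Minkowski's inequality, its $L^4$ norm given the marks is at most $2^5$. So, given the marks, the terms of $Q_j$ are independent, with means at most $2^{10}$ and variances at most $2^{20}$.

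The number $H$ of these terms has mean $c4^j$ and variance at most $c4^j$. If $Q_j\ge4^j$, then either $H>2^{-11}4^j$, or $Q_j$ exceeds its conditional mean by at least $4^j/2$. Chebyshev's inequality gives
$$P(Q_j\ge4^j)\le\frac{c4^j}{(2^{-12}4^j)^2}+\frac{2^{20}c4^j}{(4^j/2)^2}=(2^{24}+2^{22})\,c\,4^{-j}.$$
The sum over $j$ is less than $1/8$.

We turn to the second condition. The expected number of probes of scale $j$ is $c4^j=c\epsilon_j/\delta$. For an arm with $\Delta_i>0$, Proposition 2(b) gives
$$\Delta_i\,E[\text{plays of }i\text{ by probes}]\le\frac{22c}\delta\sum_j\frac{\Delta_i\,\epsilon_j^{1/2}}{(\epsilon_j+\Delta_i)^{3/2}}\le\frac{22c}\delta\sum_j\min\Big\{\frac{\Delta_i}{\epsilon_j},\sqrt{\frac{\epsilon_j}{\Delta_i}}\Big\}.\tag{7}$$
The last sum is at most $\frac43+2$, by splitting it at $\epsilon_j=\Delta_i$ into two geometric series. So (7) is at most $1/\delta$, and its sum over the arms is at most $K/\delta=n\delta$.

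Let $\Gamma'=\sum_t(\bar\mu-\mu_t(A_t))$, summed over all $n$ slots. A play of arm $i$ adds at most $\Delta_i+\delta$ to $\Gamma'$, and every term is nonnegative. With the bound on $E\Gamma$ above,
$$E\Gamma'\le(\delta\,EM+5n\delta)+\big(\delta(n-EM)+n\delta\big)=7n\delta.$$
Hence $P(\Gamma'>112n\delta)\le1/16$. By Kolmogorov's maximal inequality, the partial sums of $\mu_t(A_t)-X_t$ exceed $4\sqrt n$ with probability at most $1/64$. Outside these two events, every partial sum of $b-X_t$ is at most
$$(832+112+4)\,n\delta<1000\,n\delta.$$
The probability of an alarm is therefore at most $\frac18+\frac1{16}+\frac1{64}<\frac14$. ∎

### B. Proof of Proposition 4

All probabilities are conditional on the history before $J$.

**Step 1: discarding unimportant intervals.** For each of the calm intervals $I$ that make up $J$, put $g_I=\max_{t\in I}\mu_t^*-b$. Keep $I$ if
$$g_I>8\delta\sqrt\ell\qquad\text{and}\qquad g_I|I|>64n\delta/\sqrt\ell.$$
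The discarded intervals contribute at most $72n\delta\sqrt\ell$ to $\sum_{t\in J}(\mu_t^*-b)^+$. So the kept ones satisfy $\sum g_I|I|\ge768c^{-1}n\delta\sqrt\ell$.

For a kept $I$, let $j=j(I)$ be the integer with $2\epsilon_j\le g_I<8\epsilon_j$. Then $4^j>\sqrt\ell$ and $\epsilon_j\le1/2$, so $j$ is one of the scales of the phase. Put
$$\rho_I=\frac{\epsilon_j|I|}{n\delta},\qquad x_I=\frac{|I|}{m_j}=4^j\rho_I.$$
Since $\epsilon_j>g_I/8$,
$$\sum_{I\text{ kept}}\rho_I\ge\frac{96\sqrt\ell}c,\qquad x_I>\frac{8\cdot4^j}{\sqrt\ell}>8.\tag{8}$$
In particular, $\sqrt{K/|I|}=\epsilon_j/\sqrt{x_I}\le\epsilon_j$. Since $I$ is calm, an arm that attains $g_I$ has mean at least $b+g_I-\epsilon_j\ge b+\epsilon_j$ throughout $I$. Call it the *high arm* of $I$.

**Step 2: candidates.** For a kept $I$ with $j=j(I)$, put
$$z=\min\{1,4^j/\ell\},\qquad u=\sqrt{z4^j}=\min\{2^j,4^j/\sqrt\ell\},\qquad h=\lceil2u\rceil.$$
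By (8), $1\le u\le x_I/8$. Hence $h\le3u\le3x_I/8$. Also $h\le2^{j+1}$.

Call a block of scale $j$ a *candidate* if it and the next $h-1$ blocks lie in $I$. These $h$ blocks lie in its window. The interval $I$ contains at least $x_I-2$ complete blocks, so it has at least $x_I-1-h\ge x_I/2$ candidates. The expected number of marked candidates in $I$ is thus at least $c\rho_I/2$.

A marked candidate *succeeds* if its probe is allotted at least half the slots of these $h$ blocks and does not finish during them. The probe then makes at least $um_j$ plays, and adds at least $z4^j$ to $Q_j$ by the end of $J$.

The probe can lose a slot only to another marked block that begins no earlier than its own. By (6) and Markov's inequality, it loses more than half the slots with probability at most $8c$. To finish, it must reject the high arm, which has probability at most $1/64$ by Proposition 2(a). So a candidate, given that it is marked, fails with probability at most $1/32$.

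**Step 3: choosing a class.** Group the kept intervals into classes. Those with $4^{j(I)}\ge\ell$ form one class, in which $z=1$. For each $j$ with $\sqrt\ell<4^j<\ell$, those with $j(I)=j$ form a class, in which $z=4^j/\ell$.

In any class, $1/z$ or more successes force $Q_j\ge4^j$ for some $j$. In the first class one success suffices, and in each other class all successes add to the same score. Moreover,
$$\sum_{\text{classes}}\frac1z\le1+\sum_{4^j>\sqrt\ell}\ell4^{-j}\le3\sqrt\ell.$$
By (8), some class has $z\sum_{I\text{ in the class}}\rho_I\ge32/c$.

Let $\lambda$ be the expected number of marked candidates in that class. Then $\lambda\ge16/z\ge16$. The marks are independent, so Chebyshev's inequality shows that fewer than $\lambda/2$ candidates are marked with probability at most $4/\lambda\le1/4$. The expected number of failures is at most $\lambda/32$, so at least $\lambda/4$ failures occur with probability at most $1/8$. With probability at least $5/8$, there are therefore at least $\lambda/4\ge1/z$ successes. ∎

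### C. Proof of Proposition 5

The second condition in (3), together with $b\le1$, gives on every sample path
$$\sum_{t\in\mathcal P}(\mu_t^*-X_t)\le1001\sqrt{Kn}+\sum_{t\in\mathcal P}(\mu_t^*-b)^+.\tag{9}$$
Call $\sum_{t\in A}(\mu_t^*-b)^+$ the *mass* of a set $A$ of slots. Each slot has mass at most 1.

Intersect the pieces with the planned slots of the phase, and number the nonempty intersections $1,2,\dots$ in order. Let $J_r$ be the union of those numbered $2^r$ to $2^{r+1}-1$. The phase enters $J_r$ exactly when $\ell\ge2^r$.

Put $B_r=800c^{-1}\sqrt{Kn2^r}$. Cut $J_r$ from left to right into intervals of mass less than $B_r+1$, all but the last having mass at least $B_r$. Each is a disjoint union of at most $2^r$ calm intervals. By Proposition 4, a phase that enters one of them goes on to the next with conditional probability at most $1/2$. The expected mass of $\mathcal P\cap J_r$ is therefore at most $2(B_r+1)P(\ell\ge2^r)$. Summing over $r$,
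$$E\sum_{t\in\mathcal P}(\mu_t^*-b)^+\le\frac{3200}c\sqrt{Kn}\;E\sum_{r:\,2^r\le\ell}2^{r/2}\le\frac{11000}c\,E\sqrt{Kn\ell}.$$
Substituting in (9) completes the proof. ∎

### D. Proof of Proposition 6

If $|I|<K$, the sum is empty. Otherwise let $q$ be the largest integer with $n_q\le|I|$.

Replace the reward distributions after $I$ by those of the last slot of $I$, and run the policy for ever. This does not affect the epochs in the sum. Put $\bar\mu(i)=\max_{t\in I}\mu_t(i)$. From the start of $I$ onwards, each mean is at most $\sqrt{K/|I|}\le\delta_q$ below $\bar\mu(i)$. So Proposition 3 applies, with these same numbers, to every phase $p\le q$ of every epoch that starts in $I$.

Condition on an epoch starting at a given slot of $I$, and on the earlier history. Let $\alpha_p$ be the probability that the epoch enters phase $p$. Let $\beta_p$ be the probability that it does so with an accurate level. The level 1 is accurate for phase 0, so $\alpha_0=\beta_0=1$. For $p\le q$, Proposition 3 gives
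$$\beta_{p+1}\ge\big(1-\tfrac14-\tfrac18\big)\beta_p\ge\tfrac12\beta_p,\qquad\alpha_{p+1}\le\beta_{p+1}+\tfrac18\alpha_p.$$
If $\alpha_p\le2\beta_p$, then $\alpha_{p+1}\le\beta_{p+1}+\frac14\beta_p\le2\beta_{p+1}$. By induction, for all $p\le q+1$,
$$\alpha_p\le2\beta_p\le2^{q+2-p}\beta_{q+1}\le2^{q+2-p}\alpha_{q+1}.\tag{10}$$

Let $W_p$ be the number of epochs that start in $I$ and enter phase $p$. An epoch that enters phase $q+1$ lasts at least $n_q>|I|/16$ slots, so $W_{q+1}\le16$. Summing (10) over the possible starting slots gives $EW_p\le2^{q+6-p}$.

An epoch that lies inside $I$ cannot complete phase $q+1$, so it has $p_e\le q+1$. Hence
$$E\sum_e\sqrt{Kn_{p_e}}\le\sum_{p=0}^{q+1}K4^p\,EW_p\le K2^{q+6}\sum_{p=0}^{q+1}2^p\le256K4^q\le256\sqrt{K|I|}.\qquad∎$$
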